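\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{palatino}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\mad}{\texttt{MAD}}
\newcommand{\madtwo}{\texttt{MAD2R}}
\newcommand{\userweights}{\texttt{UserWeights}}
\newcommand{\alg}{\texttt{ALG}}
\newcommand{\basic}{\texttt{Basic}}
\newcommand{\sets}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dmax}{d_{max}}
\newcommand{\bmin}{b_{min}}
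\newcommand{\bmax}{b_{max}}

\title{Privacy of Adaptive Weighting via a Single Sensitivity Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Private partition selection asks for a large subset of the items held by a collection of users, subject to user-level differential privacy. Chen, Cohen-Addad, Epasto and Zadimoghaddam introduced a parallel algorithm for this task, \texttt{MaxAdaptiveDegree} (\mad{}), which moves surplus weight away from popular items. Their main theorem states that \mad{} is private with the same noise and threshold as uniform weighting, and that its biased two-round extension \madtwo{} is private as well. Their proof bounds two sensitivities by two separate optimization arguments. We give a short proof of the full theorem in which only one sensitivity is estimated. The $\ell_2$ bound follows from the triangle inequality and $s \leq (1+s^2)/2$, and the novel $\ell_\infty$ bound is then a consequence of it by symmetry. The same proof shows that low-degree users can reroute more weight at no cost in privacy.
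\end{abstract}

\section{Introduction}

Many analyses of user data begin by deciding which keys may be published: the queries in a search log, the words of a corpus, or the groups of a database query. \emph{Private partition selection}, also called private set union, is the task of making this decision under user-level differential privacy (DP) when the possible keys are not known in advance~\cite{KKMN09,GGK20}.

On very large inputs the selection has to be computed in parallel. The algorithms \mad{} and \madtwo{} of Chen, Cohen-Addad, Epasto and Zadimoghaddam~\cite{CCEZ25} achieve this while letting each user's contribution depend on the data of the others. That dependence makes privacy nontrivial, since one new user can change the contributions of arbitrarily many existing users. Such guarantees deserve proofs that are easy to check: a counterexample to the analysis of an earlier adaptive policy was recently reported in~\cite{Kul26}. In this paper we give such a proof for \mad{} and \madtwo{}.

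\subsection{Weight and Threshold Approach}

The standard method assigns a weight to every item in the data, adds Gaussian noise, and publishes the items that pass a threshold. Its privacy rests on two bounds on the effect of a new user. The \emph{$\ell_2$ sensitivity} measures how far the weight vector moves, and it determines the noise. The \emph{novel $\ell_\infty$ sensitivity} is the largest weight on the $t$ items that only the new user holds, and it determines the threshold.

In the uniform weighting \basic{}, a user with $d$ items gives $1/\sqrt{d}$ to each, and the two sensitivities are $1$ and $1/\sqrt{t}$. \mad{} matches both values even though it truncates heavy items and reroutes part of the surplus.

\subsection{Our Contributions}

We reprove the main result of~\cite{CCEZ25}, for the same algorithms and with the same constants. Statement numbers from that paper refer to its arXiv version.

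\begin{theorem}[Privacy; informal version of Theorem~\ref{thm:main} and Corollary~\ref{cor:one}]
\mad{} is $(\eps,\delta)$-DP when given the noise and threshold of \basic{}. With budgets $(\eps_1,\delta_1)$ and $(\eps_2,\delta_2)$ for its two rounds, \madtwo{} is $(\eps_1+\eps_2,\delta_1+\delta_2)$-DP.
\end{theorem}

The original proof treats the two sensitivities independently. For the novel $\ell_\infty$ sensitivity, it estimates the weight rerouted to a novel item and differentiates the estimate with respect to the degree (Lemma~5.3 there). For the $\ell_2$ sensitivity, it uses H\"older's inequality twice to reach a nonlinear condition on the rerouting discount (Lemma~5.6). It verifies that condition by minimizing a function through a search for stationary points, a boundary check and a Taylor series (Proposition~5.7 and Lemma~5.8). Two observations remove all of these steps.

\paragraph{One sensitivity implies the other.}
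We write the \mad{} weights as a sum of per-user vectors plus a correction that does not depend on the biases. The correction is the same on all $t$ novel items. Without biases, these items therefore have equal weights, and $t$ equal coordinates of a vector in the unit ball are at most $1/\sqrt{t}$. With biases, we bound the correction by substituting the uniform vector for the new user's actual vector. The weight rerouted to a novel item never has to be estimated directly, and the hypothesis $\dmax \geq 4$ of~\cite[Lemma~5.3]{CCEZ25} does not arise.

\paragraph{The remaining estimate is linear.}
There is a number $\lambda$ such that each unit of weight truncated from the new user frees at least $\lambda$ of the $\ell_2$ budget, while rerouting that unit costs at most $\lambda$. The two terms cancel, and nothing is left to optimize.

\medskip
The only outside results we use are the Gaussian mechanism and basic composition. For completeness, Section~\ref{sec:utility} also derives the stochastic dominance guarantee of~\cite{CCEZ25}, and it records a larger rerouting rate that our proof permits.

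\subsection{Related Work}

Thresholding noisy counts over an unknown domain goes back to~\cite{KKMN09}. The Gaussian calibration used here is from~\cite{GGK20}, which also introduced sequential adaptive weightings. DP-SIPS~\cite{SDH23} repeats uniform weighting, deleting the items already found.

The closest work is~\cite{CCEZ25}, which has a preliminary version~\cite{CCEZ24}. The algorithms and the theorem are theirs. We also keep the starting point of their $\ell_2$ analysis: the change in weights splits into the new user's part and a rerouted part, and the surplus returned to users is monotone and conserved. We know of no other proof of the theorem. Among later papers, \cite{HM26} replaces the final noise step of \madtwo{} while keeping its weights, and~\cite{DJR26} proves absolute utility bounds for set union.

Our passage from sensitivity to privacy is the usual bad-event argument~\cite{KKMN09,GGK20}, surveyed in~\cite{Rog23}. It pads the domain with items of weight zero, a device that appears in~\cite{CR22} and that~\cite{CCEZ25} uses to justify reusing noisy weights. We include this step to keep the proof self-contained.

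\section{Preliminaries}

A dataset $\sets=\{(u,S_u)\}_{u\in[n]}$ assigns to each user $u$ a finite subset $S_u$ of a universe $\Sigma$. The \emph{degree} of $u$ is $d_u=|S_u|$, and $\U=\bigcup_u S_u$. We write $\one_S$ for the indicator vector of $S$, $\Phi$ for the standard Gaussian cdf, and $a_+=\max\{a,0\}$, applied coordinatewise to vectors.

\begin{definition}[Neighboring Datasets]
Datasets $\sets$ and $\sets'=\sets\cup\{(v,S_v)\}$, where $v$ is a new user, are \emph{neighbors}. Primes denote quantities computed from $\sets'$. The items of $T=\U'\setminus\U$ are called \emph{novel}.
\end{definition}

\begin{definition}[Differential Privacy~\cite{DR14}]
Random variables $A,A'$ are \emph{$(\eps,\delta)$-close} if $\Pr(A\in\cO)\leq e^\eps\Pr(A'\in\cO)+\delta$ for all measurable $\cO$, and likewise with $A,A'$ exchanged. An algorithm is $(\eps,\delta)$-DP if its outputs on any two neighbors are $(\eps,\delta)$-close.
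\end{definition}

\begin{proposition}[Gaussian Mechanism~\cite{BW18}]\label{prop:gauss}
Let $w,w'\in\mathbb{R}^m$ with $\|w'-w\|_2\leq1$. Then $\mathcal{N}(w,\sigma^2I)$ and $\mathcal{N}(w',\sigma^2I)$ are $(\eps,\delta)$-close whenever
\[
\Phi\Big(\frac{1}{2\sigma}-\eps\sigma\Big)-e^\eps\,\Phi\Big(-\frac{1}{2\sigma}-\eps\sigma\Big)\leq\delta .
\]
\end{proposition}

\begin{proposition}[Basic Composition {\cite[Theorem~3.16 and Appendix~B]{DR14}}]\label{prop:comp}
Let two random sequences of length $k$ be generated term by term. Suppose that, for every $j$ and every common value of the first $j-1$ terms, their $j$th terms are $(\eps_j,\delta_j)$-close. Then the sequences are $(\sum_j\eps_j,\sum_j\delta_j)$-close.
\end{proposition}

\section{Weight and Threshold Meta-Algorithm}

A \emph{weighting algorithm} maps a dataset and biases $b:\Sigma\to[0,1]$ deterministically to a vector $w$ that is zero outside $\U$. It reads $b$ only on $\U$. Algorithm~\ref{alg:meta} runs $k$ weighting algorithms in turn; we will need $k=1$ and $k=2$. Round $j$ has a budget $\eps_j>0$, $\delta_j\in(0,1]$ and a function $h_j\geq0$. Its noise scale $\sigma_j$ satisfies Proposition~\ref{prop:gauss} for $(\eps_j,\delta_j/2)$, and its threshold is
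\begin{equation}\label{eq:rho}
\rho_j=\max_{t\in[\Delta_0]}\Big\{h_j(t)+\sigma_j\,\Phi^{-1}\big((1-\delta_j/2)^{1/t}\big)\Big\},
\end{equation}
where $\Delta_0$ is a cap on the degrees.

\begin{algorithm}[ht]
\caption{Weight and threshold in $k$ rounds}\label{alg:meta}
\begin{algorithmic}[1]
\STATE Independently subsample each $S_u$ to at most $\Delta_0$ items. Let $V$ be the union of the resulting sets.
\FOR{$j=1,\dots,k$}
\STATE For each $i\in V$, apply a fixed measurable rule to $(\tilde w_1(i),\dots,\tilde w_{j-1}(i))$ to choose a bias $b_j(i)$ and to decide whether $i$ belongs to the set $K_j$ of kept items.
\STATE $w_j\gets\alg_j\big(\{(u,S_u\cap K_j)\}_u,\ b_j\big)$
\STATE $\tilde w_j(i)\gets w_j(i)+\mathcal{N}(0,\sigma_j^2)$, independently for $i\in V$
\STATE $U_j\gets\{i\in K_j:\tilde w_j(i)\geq\rho_j\}$
\ENDFOR
\STATE \textbf{return} $U_1\cup\dots\cup U_k$
\end{algorithmic}
\end{algorithm}

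\begin{definition}
A weighting algorithm is \emph{$h$-bounded} if, for all fixed biases and all neighbors,
\[
\|w'-w\|_2\leq1\qquad\text{and}\qquad w'(i)\leq h(|T|)\ \text{ for all } i\in T.
\]
These are the bounds on its $\ell_2$ sensitivity and its novel $\ell_\infty$ sensitivity.
\end{definition}

\begin{theorem}\label{thm:meta}
If each $\alg_j$ is $h_j$-bounded, then Algorithm~\ref{alg:meta} is $(\eps,\delta)$-DP with $\eps=\sum_j\eps_j$ and $\delta=\sum_j\delta_j$.
\end{theorem}

The proof is in Section~\ref{sec:meta-proof}.

\section{Adaptive Weighting Algorithms}

We now restate the algorithms of~\cite{CCEZ25}.\footnote{In three places we read their pseudocode as their proofs do. The fraction $r(i)$ is a maximum with $0$, although it is printed as a minimum. The $\delta$ in the threshold of round $j$ is $\delta_j$. Each round thresholds the items of the sets given to that round, after capping and deletion.} The parameters of \mad{} are an adaptive threshold $\tau\geq0$, a maximum adaptive degree $\dmax>1$, and bias limits $\bmin\in[1/2,1]$ and $\bmax\in[1,\infty)$. Users with empty sets are ignored.

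Each user first computes a vector $p_u$ from its own set and the biases, using Algorithm~\ref{alg:user}. There, to \emph{grow} a set $J$ means to multiply the entries of $p$ in $J$ by the largest common factor that keeps them at most $\bmax/\sqrt d$ and keeps $\|p\|_2\leq1$. Growing the empty set does nothing. Explicitly, the factor is
\[
\min\Bigg\{\frac{\bmax/\sqrt d}{\max_{i\in J}p(i)},\ \sqrt{1+\frac{1-\|p\|_2^2}{\sum_{i\in J}p(i)^2}}\Bigg\},
\]
and substituting it gives the formulas of~\cite[Algorithm~2]{CCEZ25}.

\begin{algorithm}[ht]
\caption{\userweights{} for a set $S$ of size $d\geq 1$}\label{alg:user}
\begin{algorithmic}[1]
\STATE $p(i)\gets\max\{\bmin,b(i)\}/\sqrt d$ for $i\in S$, and $p(i)\gets0$ for $i\notin S$
\STATE Grow $\{i\in S:b(i)=1\}$.
\WHILE{$\|p\|_2<1$}
\STATE Grow $\{i\in S:p(i)<1/\sqrt d\}$.
\ENDWHILE
\STATE \textbf{return} $p$
\end{algorithmic}
\end{algorithm}

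The users in $I=\{u:1/\bmin^2\leq d_u\leq\dmax\}$ are \emph{adaptive}. Each of them spreads one unit of initial weight evenly over its items. The initial weight of an item above $\tau$ is its surplus, which goes back to the users in proportion to what they gave. The initial weights, the surplus fractions, and the amounts returned to users $u\in I$ are thus
\[
x=\sum_{u\in I}\frac{\one_{S_u}}{d_u},\qquad
r(i)=\Big(1-\frac{\tau}{x(i)}\Big)_+,\qquad
e_u=\frac1{d_u}\sum_{i\in S_u}r(i),
\]
with $r(i)=0$ if $x(i)=0$. User $u\in I$ reroutes $\alpha e_u/\dmax$ to each of its items, where
\[
\alpha=\bmin-\frac{1}{2\sqrt{\dmax}}>0 .
\]
\mad{} returns the sum of the truncated weights $\min\{x,\tau\}$, the rerouted weights, and $\sum_up_u-x$~\cite[Algorithm~3]{CCEZ25}. That is,
\begin{equation}\label{eq:mad}
w=\sum_up_u+c,\qquad\text{where}\qquad c=-(x-\tau)_++\frac{\alpha}{\dmax}\sum_{u\in I}e_u\one_{S_u}.
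\end{equation}
The \emph{correction} $c$ does not involve $b$ or the vectors $p_u$. \emph{Unbiased} \mad{} is the case $b\equiv1$, $\bmin=\bmax=1$, in which $p_u=\one_{S_u}/\sqrt{d_u}$. Dropping $c$ from it gives \basic{}.

\subsection{\madtwo{}: Biases from a First Round}

\madtwo{} is Algorithm~\ref{alg:meta} with $k=2$ and further parameters $\beta,C_{lb},C_{ub}\geq0$. Round $j$ uses \mad{} with $\tau=\rho_j+\beta\sigma_j$. The first round keeps every item, is unbiased, and has $h_1(t)=1/\sqrt t$. The second has $h_2(t)=\bmax/\sqrt t$ and
\[
K_2=\{i\in V:\rho_2-C_{ub}\sigma_1\leq\tilde w_1(i)<\rho_1\},\qquad
b_2(i)=\frac{\rho_2}{\max\{\rho_2,\ \tilde w_1(i)-C_{lb}\sigma_1\}}.
\]
Taking $t=1$ in~\eqref{eq:rho} shows that $\rho_j\geq1$, so $\tau$ and $b_2$ are valid inputs to \mad{}.

\section{Privacy Analysis}

\subsection{Meta-Algorithm}\label{sec:meta-proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
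Fix neighbors $\sets,\sets'$. Use the same subsamples for their common users and condition on all subsamples. The privacy inequality is preserved by averaging, so we may assume that the sets are already capped.

On both inputs, run the algorithm with $V=\U'$. The returned set $R$ is then one and the same function of the transcript $(\tilde w_1,\dots,\tilde w_k)$. On input $\sets$, the added items $T$ belong to no user, so they have weight zero and do not affect any other item. Hence the true output on $X\in\{\sets,\sets'\}$ is distributed as $R\cap\U_X$, where $\U_X$ is the union of the sets in $X$.

Fix the transcript before round $j$. This fixes $K_j$ and $b_j$. The two inputs to $\alg_j$ are then neighbors with novel set $T\cap K_j$, whose size $t$ is at most $\Delta_0$. We obtain two facts.
\begin{enumerate}
\item By Proposition~\ref{prop:gauss}, the two versions of $\tilde w_j$ are $(\eps_j,\delta_j/2)$-close.
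\item On either input, $U_j$ meets $T$ with probability at most $\delta_j/2$. This is trivial if $t=0$. Otherwise every item of $T\cap K_j$ has weight at most $h_j(t)$, so by~\eqref{eq:rho} all of them stay below $\rho_j$ with probability at least $\Phi\big((\rho_j-h_j(t))/\sigma_j\big)^t\geq1-\delta_j/2$.
\end{enumerate}
By Proposition~\ref{prop:comp}, the two transcripts are $(\eps,\delta/2)$-close. By a union bound, on either input $R\cap\U=R\cap\U'$ except with probability $\delta/2$. So for either ordering $(X,Y)$ of the inputs and any set $\cO$ of outputs,
\[
\Pr\nolimits_X(R\cap\U_X\in\cO)\ \leq\ \Pr\nolimits_X(R\cap\U_Y\in\cO)+\frac\delta2\ \leq\ e^\eps\Pr\nolimits_Y(R\cap\U_Y\in\cO)+\delta.\qedhere
\]
\end{proof}

\subsection{Adaptive Algorithms}

\begin{theorem}[Privacy of \madtwo{}; {\cite[Theorem~5.1]{CCEZ25}}]\label{thm:main}
Suppose that every round of Algorithm~\ref{alg:meta} uses \mad{}, with $h_j(t)=\bmax/\sqrt t$ for that round's value of $\bmax$. Then the algorithm is $(\sum_j\eps_j,\sum_j\delta_j)$-DP. In particular, \madtwo{} is $(\eps_1+\eps_2,\delta_1+\delta_2)$-DP.
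\end{theorem}

The case of one unbiased round gives the comparison with \basic{}.

\begin{corollary}[Privacy of \mad{}; {\cite[Corollary~5.2]{CCEZ25}}]\label{cor:one}
One round of unbiased \mad{} with budget $(\eps,\delta)$ and $h(t)=1/\sqrt t$, hence with the noise and threshold of \basic{}, is $(\eps,\delta)$-DP.
\end{corollary}

Call a vector $p$ \emph{admissible} for a set $S$ of size $d\geq1$ if it is zero outside $S$, its entries on $S$ lie in $[\bmin/\sqrt d,\ \bmax/\sqrt d]$, and $\|p\|_2\leq1$. The uniform vector $\one_S/\sqrt d$ is always admissible.

\begin{lemma}\label{lem:user}
\userweights{} returns an admissible vector.
\end{lemma}

\begin{proof}
The initial vector is admissible. When an admissible vector is grown, the factor $1$ is feasible, so no entry decreases and the result is admissible. Inside the loop, $\|p\|_2<1$ implies that some entry on $S$ is below $1/\sqrt d$. Each pass either makes $\|p\|_2=1$ or raises such an entry to $\bmax/\sqrt d\geq1/\sqrt d$, so the loop ends.
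\end{proof}

Now fix neighbors $\sets$ and $\sets'=\sets\cup\{(v,S_v)\}$, with the same biases and with $d=|S_v|\geq1$. The vectors $p_u$ of the common users agree, so~\eqref{eq:mad} gives
\[
w'-w=p_v+g,\qquad\text{where } g=c'-c.
\]
The next lemma is the one estimate in the proof. We state it for every admissible vector, not only for $p_v$, because we will use it twice.

\begin{lemma}[$\ell_2$ sensitivity]\label{lem:l2}
Every $p$ that is admissible for $S_v$ satisfies $\|p+g\|_2\leq1$. In particular, $\|w'-w\|_2\leq1$.
\end{lemma}

\begin{proof}
If $v$ is not adaptive, then $g=0$. Otherwise $x'=x+\one_{S_v}/d$, so the additional surplus
\[
z=(x'-\tau)_+-(x-\tau)_+
\]
is zero outside $S_v$ and has entries in $[0,1/d]$. For $u\in I'$ let $a_u=e'_u-e_u$, with $e_v=0$. Since $r(i)$ is nonnegative and nondecreasing in $x(i)$, we have $a_u\geq0$. Since $\sum_{u\in I}e_u=\sum_ix(i)r(i)=\sum_i(x(i)-\tau)_+$, and likewise for $\sets'$, we have $\sum_ua_u=\|z\|_1$.

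Put $\lambda=\alpha/\sqrt{\dmax}$. For adaptive $u$, the vector $(\alpha/\dmax)\one_{S_u}$ has length at most $\lambda$. Thus
\begin{equation}\label{eq:cost}
\|p+g\|_2=\Big\|p-z+\sum_{u\in I'}a_u\frac{\alpha}{\dmax}\one_{S_u}\Big\|_2\leq\|p-z\|_2+\lambda\|z\|_1.
\end{equation}
For $i\in S_v$,
\[
p(i)-\frac{z(i)}2\ \geq\ \frac{\bmin}{\sqrt d}-\frac1{2d}\ \geq\ \frac{\bmin}{\sqrt{\dmax}}-\frac1{2\dmax}\ =\ \lambda,
\]
because the parabola $\bmin s-s^2/2$ increases for $s\leq\bmin$, and $1/\sqrt{\dmax}\leq1/\sqrt d\leq\bmin$ as $v$ is adaptive. Using $s\leq(1+s^2)/2$ and $\|p\|_2\leq1$, we get
\begin{equation}\label{eq:saving}
\|p-z\|_2\leq\frac{1+\|p-z\|_2^2}{2}=\frac{1+\|p\|_2^2}{2}-\sum_{i\in S_v}z(i)\Big(p(i)-\frac{z(i)}2\Big)\leq1-\lambda\|z\|_1.
\end{equation}
Substituting~\eqref{eq:saving} into~\eqref{eq:cost} gives $\|p+g\|_2\leq1$. By Lemma~\ref{lem:user}, this applies to $p=p_v$.
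\end{proof}

\begin{lemma}[Novel $\ell_\infty$ sensitivity]\label{lem:linf}
Let $t=|T|$. Every $i\in T$ satisfies $w'(i)\leq\bmax/\sqrt t$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mad}, items held by the same users have the same correction. Every novel item is held by nobody in $\sets$ and by $v$ alone in $\sets'$, so $g$ takes a single value $\kappa$ on $T$. Apply Lemma~\ref{lem:l2} to the \emph{uniform} vector $p=\one_{S_v}/\sqrt d$. The vector $p+g$ has length at most $1$ and has $t$ coordinates equal to $1/\sqrt d+\kappa$, so $1/\sqrt d+\kappa\leq1/\sqrt t$. As $t\leq d$ and $\bmax\geq1$,
\[
w'(i)=p_v(i)+\kappa\leq\frac{\bmax-1}{\sqrt d}+\frac1{\sqrt t}\leq\frac{\bmax}{\sqrt t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A new user with an empty set changes nothing. For any other new user, Lemmas~\ref{lem:l2} and~\ref{lem:linf} apply. Hence \mad{} is $h$-bounded for $h(t)=\bmax/\sqrt t$, and Theorem~\ref{thm:meta} completes the proof.
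\end{proof}

\section{Utility Analysis}\label{sec:utility}

\subsection{Stochastic Dominance}

The dominance guarantee of~\cite{CCEZ25} already has a short proof there, which we restate in terms of~\eqref{eq:mad}. As in that proof, the capped sets are regarded as fixed.

\begin{theorem}[{\cite[Theorem~6.1]{CCEZ25}}]
Let $U$ and $U^*$ be the one-round outputs of \basic{} and of unbiased \mad{}, with noise $\sigma$, threshold $\rho$ and $\tau=\rho+\beta\sigma$. Then every $i\in\U$ satisfies
\[
\Pr(i\in U^*)\geq\min\{\Pr(i\in U),\ \Phi(\beta)\}.
\]
\end{theorem}

\begin{proof}
Let $w$ and $w^*$ be the respective weights. Since $1/d_u\leq1/\sqrt{d_u}$, we have $x\leq w$. So~\eqref{eq:mad} gives $w^*\geq w-(w-\tau)_+=\min\{w,\tau\}$. An item of weight $s$ is output with probability $\Phi((s-\rho)/\sigma)$, which increases with $s$ and equals $\Phi(\beta)$ at $s=\tau$.
\end{proof}

\subsection{Rerouting More Weight}

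The privacy proof used only three properties of the vector $(\alpha/\dmax)\one_{S_u}$: it is determined by $S_u$, it is a multiple of $\one_{S_u}$, and its length is at most $\lambda$. The vector $\lambda\one_{S_u}/\sqrt{d_u}$ has all three. Theorem~\ref{thm:main} therefore remains true, with the same proof, if each adaptive user sends
\[
\frac{\alpha e_u}{\sqrt{d_u\,\dmax}}\qquad\text{instead of}\qquad\frac{\alpha e_u}{\dmax}
\]
to each of its items. This multiplies the weight that $u$ reroutes by $\sqrt{\dmax/d_u}\geq1$. In one round, the modified algorithm outputs every item with at least the probability that \mad{} does. We have not measured the gain on data.

\section{Conclusion}

The privacy of \mad{} and \madtwo{} rests on one inequality: truncation frees at least as much $\ell_2$ budget as rerouting spends. The bound on novel items follows because the correction cannot tell those items apart. The same deduction applies to any weighting that adds a bias-independent correction to admissible user vectors and treats items with the same holders alike. For such a weighting, only the analogue of Lemma~\ref{lem:l2} has to be checked.

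\end{document}
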